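\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QP}{\mathsf{QP}}
\newcommand{\SUBEXP}{\mathsf{SUBEXP}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\setlist[enumerate]{label=(\roman*),leftmargin=8mm,noitemsep,topsep=3pt}

\title{Approximating flip distances between orientations of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two perfect matchings of a graph differ by a flip if their symmetric difference is a single cycle.
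Aichholzer et al.\ showed that recognizing flip distance at most two is $\NP$-complete in 2-connected subcubic bipartite planar graphs, which excludes approximation ratios below $3/2$.
Much larger gaps have since been obtained, but by reductions that do not preserve planarity.

We prove that in planar graphs it is $\NP$-hard to distinguish distance two from distance greater than $k$, for every constant $k$.
Unless $\NP\subseteq\SUBEXP$, the same task is intractable for every $k=o(\log N/\log\log N)$, where $N$ is the number of vertices.
Both statements hold for the flag graphs of cubic plane graphs, which are cubic, bipartite and cyclically 4-edge-connected.
On these instances the bound is tight: if the distance is two, then a sequence of $O(\log N/\log\log N)$ flips can be found in polynomial time.

We also consider Eulerian orientations of 4-regular planar graphs.
The same lower bounds apply, and if no edge may be reversed twice, the $\NP$-hard gap becomes two versus $N^{1-\varepsilon}$.
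This answers a question of Aichholzer et al.\ on cycle decompositions of planar digraphs.
\end{abstract}

\section{Introduction}

Many families of combinatorial objects come with a natural small modification, called a \emph{flip}.
The objects and the flips between them form a \emph{flip graph}, and distance in this graph is called \emph{flip distance}.
Triangulations of a convex polygon, where a flip exchanges one diagonal, are the standard example~\cite{STT88}.
A flip graph is usually exponentially larger than the objects it describes, so computing distances in it can be difficult even when the objects are well understood.

This paper is about orientations of a graph with prescribed outdegrees, where a flip reverses a directed cycle.
These orientations are of particular interest in planar graphs, where they describe tilings, spanning trees and Schnyder woods, and where they carry a distributive lattice structure~\cite{F04}.
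Perfect matchings of bipartite graphs are a special case.
Their flip graph is the skeleton of the perfect matching polytope~\cite{C75}, which links flip distances to the performance of the simplex method~\cite{CS23} and to the computation of polytope diameters~\cite{NS25,W25}.

The flip distance between perfect matchings was shown to be $\NP$-hard in planar graphs by Aichholzer, Cardinal, Huynh, Knauer, M\"utze, Steiner and Vogtenhuber~\cite{A21}, and independently by Ito, Kakimura, Kamiyama, Kobayashi and Okamoto~\cite{I22}.
For general bipartite graphs, its approximability is now settled~\cite{CS23,LM26}.
For planar graphs, the best lower bound we know of is still the original factor $3/2$.
We replace it by an unbounded factor.

The next section states the problems and results and compares them with earlier work.
Section~\ref{sec:prelim} collects terminology and basic facts on flag graphs.
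The lower bounds are proved in Section~\ref{sec:hard}, and the matching algorithm is given in Section~\ref{sec:alg}.
Section~\ref{sec:euler} deals with Eulerian orientations, and Section~\ref{sec:open} lists open problems.

\section{Problems and main results}

\paragraph{Flip distance between $\alpha$-orientations and between perfect matchings.}

Let $G$ be a graph and $\alpha\colon V(G)\to\mathbb{N}_0$.
An orientation of $G$ is an \emph{$\alpha$-orientation} if each vertex $v$ has outdegree $\alpha(v)$.
Reversing a directed cycle preserves the outdegrees, and this operation is a \emph{flip}.

Suppose that $G$ is bipartite.
Given a perfect matching, direct its edges from the first color class to the second, and all other edges the opposite way.
This identifies the perfect matchings with the $\alpha$-orientations for a suitable $\alpha$, and alternating cycles with directed cycles.
We study the following gap problem, in which $k\geq 2$ may depend on the number $N$ of vertices of $G$.

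\begin{problem}
\label{pb:gap}
Given a graph $G$ and two $\alpha$-orientations $X,Y$ whose flip distance is either two or greater than $k$, decide which of the two cases holds.
\end{problem}

An approximation algorithm with ratio $k/2$ solves Problem~\ref{pb:gap}.
So does an algorithm that finds a sequence of at most $k$ flips whenever two suffice.

\paragraph{Earlier hardness results.}

Our starting point is the case $k=2$.

\begin{theorem}[\cite{A21}]
\label{thm:old}
For perfect matchings of 2-connected subcubic bipartite planar graphs, the property of having flip distance at most two is $\NP$-complete.
\end{theorem}

Ito et al.~\cite{I22} suggested that a constant-factor approximation might exist.
Cardinal and Steiner~\cite{CS23} ruled this out for finding flip sequences in subcubic bipartite graphs, assuming $\Ptime\neq\NP$.
Recently, Livanos and Ma~\cite{LM26} proved that in these graphs Problem~\ref{pb:gap} is $\NP$-hard for $k=N^{1-\varepsilon}$.
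Both proofs rely on a construction of Bj\"orklund, Husfeldt and Khanna~\cite{BHK04}, which encodes satisfiability by two disjoint directed paths.
In planar digraphs such paths can be found in polynomial time~\cite{S94}, so this approach does not apply to the graphs of Theorem~\ref{thm:old}.

\paragraph{From cubic plane graphs to perfect matchings.}

Let $H$ be a 2-connected cubic plane graph.
We replace each vertex $v$, whose edges are $e_1,e_2,e_3$ in clockwise order, by a \emph{hexagon} $Z_v$ with the vertices
\[
a_{v,e_1},\ b_{v,e_1},\ a_{v,e_2},\ b_{v,e_2},\ a_{v,e_3},\ b_{v,e_3}
\]
in clockwise order.
We replace each edge $e=uv$ by the two \emph{links} $b_{u,e}a_{v,e}$ and $b_{v,e}a_{u,e}$, which run along the two sides of $e$; see Figure~\ref{fig:flag}.
The result is the \emph{flag graph} $G(H)$, also known as the omnitruncation of $H$.

The edges $a_{v,e}b_{v,e}$ form a perfect matching $X$, and the other edges of the hexagons form a perfect matching $Y$.
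We call $(G(H),X,Y)$ a \emph{flag instance}.
The graph $G(H)$ is cubic, bipartite and planar.
By Lemma~\ref{lem:cuts} below it is also cyclically 4-edge-connected, and in particular 3-connected.
Flag instances are therefore a special case of the instances in Theorem~\ref{thm:old}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \i in {0,...,5}{
  \path (0,0) ++({30-60*\i}:1) coordinate (u\i);
  \path (4.4,0) ++({210-60*\i}:1) coordinate (v\i);}
\foreach \h in {u,v}{
  \draw[line width=2.5pt,blue] (\h0)--(\h1) (\h2)--(\h3) (\h4)--(\h5);
  \draw[line width=1.5pt,red,dashed] (\h1)--(\h2) (\h3)--(\h4) (\h5)--(\h0);}
\draw[thick] (u1)--(v0) (v1)--(u0);
\foreach \p/\d in {u2/-120,u3/-120,u4/120,u5/120,v2/60,v3/60,v4/-60,v5/-60}
  \draw[thick] (\p)--++(\d:0.6);
\foreach \h in {u,v}{
  \foreach \i in {0,2,4} \filldraw[fill=white] (\h\i) circle (2.5pt);
  \foreach \i in {1,3,5} \fill (\h\i) circle (2.5pt);}
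\node at (0,0) {$Z_u$};
\node at (4.4,0) {$Z_v$};
\node[above right] at (u0) {$a_{u,e}$};
\node[below right] at (u1) {$b_{u,e}$};
\node[below left] at (v0) {$a_{v,e}$};
\node[above left] at (v1) {$b_{v,e}$};
\end{tikzpicture}
\caption{The part of $G(H)$ that replaces an edge $e=uv$. The matching $X$ is bold, the matching $Y$ is dashed, and the links are thin.}
\label{fig:flag}
\end{figure}

\paragraph{Hardness of approximation in planar graphs.}

Our main result extends Theorem~\ref{thm:old} from $k=2$ to all $k$.

\begin{theorem}
\label{thm:const}
For every fixed $k\geq 2$, it is $\NP$-hard to decide whether two perfect matchings of a cyclically 4-edge-connected cubic bipartite planar graph have flip distance two or greater than $k$.
This holds even for flag instances.
\end{theorem}

Let $\QP=\bigcup_{c}\DTIME(2^{(\log n)^c})$ and $\SUBEXP=\bigcap_{\delta>0}\DTIME(2^{n^\delta})$.
If $\NP$ is not contained in these classes, then $k$ may grow with $N$.
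We make no use of the Exponential Time Hypothesis.

\begin{theorem}
\label{thm:log}
Suppose that Problem~\ref{pb:gap} can be solved on flag instances in quasi-polynomial time.
\begin{enumerate}
\item If $k=(\log N)^{1-\varepsilon}$ for some $\varepsilon\in(0,1)$, then $\NP\subseteq\QP$.
\item If $k=o(\log N/\log\log N)$, then $\NP\subseteq\SUBEXP$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Unless $\Ptime=\NP$, the flip distance between perfect matchings of cubic bipartite planar graphs has no polynomial-time constant-factor approximation.
Unless $\NP\subseteq\SUBEXP$, it has no polynomial-time $o(\log N/\log\log N)$-approximation.
\end{corollary}

Planar duality turns $\alpha$-orientations into so-called $c$-orientations, for which a flip reverses a minimal directed cut~\cite{A21}.
The dual of a flag graph is a simple Eulerian triangulation without separating triangles, by the proof of Lemma~\ref{lem:cuts}.
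This gives the following.

\begin{corollary}
The lower bounds of Theorems~\ref{thm:const} and~\ref{thm:log} also hold for $c$-orientations of 4-connected Eulerian plane triangulations.
\end{corollary}

The proofs of both theorems are in Section~\ref{sec:hard}.
They use recursive substitution, a classical way to amplify gaps for long paths and cycles~\cite{KMR97,BST99}.
We also borrow an observation from Livanos and Ma~\cite{LM26}: the first flip that enters a gadget finds it in its initial state.
In our reduction a flip may enter almost all gadgets, and we only show that it misses one.
Nesting the gadgets to depth $k$ makes this enough.

\paragraph{Short flip sequences in flag graphs.}

On flag instances, the lower bounds are matched by algorithms.

\begin{theorem}
\label{thm:alg}
Let $(G,X,Y)$ be a flag instance with $N$ vertices.
\begin{enumerate}
\item A sequence of at most $12\log_2N$ flips from $X$ to $Y$ can be computed in polynomial time.
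\item If $X$ and $Y$ have flip distance two, then for every integer $s\geq2$, a sequence of at most $2+24\lceil\log_sN\rceil$ flips from $X$ to $Y$ can be computed in time $2^{O(s\log s)}N^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:tight}
On flag instances, Problem~\ref{pb:gap} is solvable in polynomial time for some function $k=O(\log N/\log\log N)$.
If it is $\NP$-hard on flag instances for some function $k$ that tends to infinity, then $\NP\subseteq\SUBEXP$.
\end{corollary}

Thus, if $\NP\not\subseteq\SUBEXP$, the threshold for flag instances is $\Theta(\log N/\log\log N)$, and Theorem~\ref{thm:const} is best possible as an $\NP$-hardness statement about them.
Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}.
It does not cover arbitrary planar instances, and for those we leave open whether a polynomial gap is hard.

\paragraph{Eulerian orientations and cycle decompositions.}

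Let $X$ be an Eulerian orientation of a graph, and let $Y$ be its reverse.
A flip sequence from $X$ to $Y$ that reverses no edge twice is the same as a partition of $X$ into directed cycles.
Aichholzer et al.\ observed that minimizing the number of cycles is $\NP$-hard by a result of P\'eroche~\cite{P84}, and asked about planar digraphs~\cite[Question~1 and the discussion after it]{A21}.
We answer this in Section~\ref{sec:euler}.

\begin{theorem}
\label{thm:euler}
Consider instances consisting of a 4-regular planar graph with $N$ vertices, an Eulerian orientation $X$, and its reverse $Y$.
\begin{enumerate}
\item The lower bounds of Theorems~\ref{thm:const} and~\ref{thm:log} hold for these instances.
\item For every $\varepsilon\in(0,1)$, it is $\NP$-hard to decide whether $X$ can be partitioned into two directed cycles, or every such partition has more than $N^{1-\varepsilon}$ cycles.
\end{enumerate}
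\end{theorem}

The exponent in (ii) is optimal, because no partition has more than $2N/3$ cycles.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Plane graphs and ears.}

Graphs are simple, and plane graphs are drawn on the sphere.
In a 2-connected plane graph every face is bounded by a cycle.
In a connected plane graph $K$ every face has a closed \emph{boundary walk}.
We traverse it so that after arriving at a vertex along an edge, we leave along the next edge of $K$ in counterclockwise order.

An \emph{ear} of a subgraph $K$ is a path with at least one inner vertex that has two distinct ends in $K$ and no inner vertex in $K$.
Adding an ear preserves 2-connectivity.

\paragraph{Flag graphs.}

Fix a 2-connected cubic plane graph $H$.
For an edge $e=uv$, the two links of $e$ and the edges $a_{u,e}b_{u,e}$ and $a_{v,e}b_{v,e}$ form a 4-cycle, the \emph{square} of $e$.

\begin{lemma}
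\label{lem:cuts}
Every nonempty edge cut of $G(H)$ with at most three edges consists of the edges at one vertex.
\end{lemma}

\begin{proof}
The faces of $G(H)$ correspond to the vertices, edges and faces of $H$.
Two of them share an edge if and only if the corresponding elements of $H$ are incident.
They then share exactly one edge, since the faces of $H$ are bounded by cycles.
Hence the dual of $G(H)$ is simple.
A triangle in the dual consists of a vertex, an edge and a face of $H$ that are pairwise incident, and the corresponding three faces of $G(H)$ meet at a vertex.
The claim follows because minimal cuts correspond to cycles of the dual.
\end{proof}

For $S\subseteq V(H)$, let $M_S$ be the perfect matching that agrees with $Y$ on the hexagons $Z_v$ with $v\in S$, and with $X$ on all other hexagons.
Thus $M_\emptyset=X$ and $M_{V(H)}=Y$.
We direct matching edges from $a$-vertices to $b$-vertices, and all other edges from $b$-vertices to $a$-vertices.
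For $M_S$, every link is then directed from $b_{u,e}$ to $a_{v,e}$.
The hexagon $Z_v$ is directed counterclockwise if $v\in S$, and clockwise otherwise.

The next lemma extends the two-flip argument of~\cite{A21,I22} from cycles to boundary walks.

\begin{lemma}
\label{lem:two}
Let $S\subseteq V(H)$, and let $W$ be the boundary walk of a face of a connected subgraph $K$ of $H$ with at least one edge.
If $W$ passes through each vertex outside $S$ at most once, then $M_S$ can be transformed into $M_{S\cup V(W)}$ by at most two flips.
\end{lemma}

\begin{proof}
Replace each step of $W$ from $u$ to $v$ along $e$ by the link $b_{u,e}a_{v,e}$.
Replace each passage through a vertex $v$, arriving along $e$ and leaving along $e'$, by the directed path in $Z_v$ from $a_{v,e}$ to $b_{v,e'}$.

If $v\in S$, this path runs counterclockwise.
Its inner vertices are then the vertices $a_{v,f}$ and $b_{v,f}$ for the edges $f$ strictly between $e$ and $e'$ in counterclockwise order, and these edges are not in $K$.
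Different passages through $v$ thus give disjoint paths.
If $v\notin S$, there is at most one passage.
So we obtain a directed cycle $C$, which we flip.

Let $v\in V(W)\setminus S$.
The reversed cycle passes through $Z_v$ once, from $b_{v,e'}$ to $a_{v,e}$.
The other path in $Z_v$ between these two vertices has the same direction and is internally disjoint from $C$.
Rerouting along it for all such $v$ gives a directed cycle $C'$.
The symmetric difference of $C$ and $C'$ is the union of these hexagons, so flipping $C'$ yields $M_{S\cup V(W)}$.
\end{proof}

Contracting the hexagons maps a cycle $C$ of $G(H)$ to a closed walk in $H$, possibly of length zero.
We call it the \emph{projection} of $C$.

\begin{lemma}
\label{lem:square}
Let $M$ be a perfect matching of $G(H)$ that agrees with $X$ on $Z_u$ and $Z_v$, where $e=uv\in E(H)$.
If the projection of an $M$-alternating cycle $C$ traverses $e$ twice, then $C$ is the square of $e$.
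\end{lemma}

\begin{proof}
The cycle $C$ contains both links of $e$.
It also contains the edge of $M$ at each of its vertices, and hence the other two edges of the square.
\end{proof}

\begin{lemma}
\label{lem:ham}
The flip distance between $X$ and $Y$ is at least two, with equality if and only if $H$ is Hamiltonian.
\end{lemma}

\begin{proof}
The symmetric difference of $X$ and $Y$ consists of at least four hexagons, so one flip is not enough.
If $H$ is Hamiltonian, apply Lemma~\ref{lem:two} to $S=\emptyset$ and a Hamiltonian cycle.

Conversely, suppose that flipping $C_1$ and then $C_2$ transforms $X$ into $Y$.
If $C_1$ were disjoint from some hexagon, then $C_2$ would be that hexagon, and $C_1$ would be the union of all the others, which is not a cycle.
So $C_1$ meets every hexagon.
In particular it is not a square, and by Lemma~\ref{lem:square} its projection repeats no edge.
A closed walk in a cubic graph that repeats no edge and visits every vertex is a Hamiltonian cycle.
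\end{proof}

\section{Flip distance between perfect matchings of planar graphs}
\label{sec:hard}

We derive Theorems~\ref{thm:const} and~\ref{thm:log} from the following result.

\begin{theorem}[Akiyama, Nishizeki and Saito~\cite{ANS80}]
\label{thm:ans}
It is $\NP$-complete to decide whether a 2-connected cubic bipartite planar graph is Hamiltonian.
\end{theorem}

Call a 2-connected cubic bipartite plane graph \emph{admissible}.
Let $H$ and $B$ be admissible, $v\in V(H)$ and $r\in V(B)$.
To \emph{substitute} $B-r$ for $v$, we delete $v$ and $r$ and join their former neighbors by a matching of size three, respecting the embeddings.
The result is connected, cubic and plane.
It is bipartite, because the three neighbors of a deleted vertex have the same color.
A connected cubic bipartite graph is a union of three perfect matchings and so has no bridge.
Hence the result is admissible.

\paragraph{The gadget.}

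Let $F$ be an admissible graph with $n$ vertices, and let $z\in V(F)$ have neighbors $x_1,x_2,x_3$.
To \emph{expand} $z$, we substitute for it a cube with one vertex removed.
Explicitly, we replace $z$ by seven vertices $w_1,w_2,w_3,u_1,u_2,u_3,z'$, with edges $x_iw_i$ and $u_iz'$ for all $i$, and $u_iw_j$ for all $i\neq j$.

Let $B$ be obtained from $F$ by expanding $z$ and then expanding $z'$.
Let $r$ be the vertex that takes the role of $z'$ in the second expansion.
The graph $B-r$ has $q:=n+11$ vertices.
It contains $F-z$, and no vertex of $F-z$ is adjacent to $r$.

\begin{lemma}
\label{lem:gadget}
If $F$ is Hamiltonian, then any two edges at $r$ lie on a common Hamiltonian cycle of $B$.
\end{lemma}

\begin{proof}
Suppose that a Hamiltonian cycle avoids $zx_i$, and let $j\neq i$.
We claim that after expanding $z$ there is a Hamiltonian cycle that avoids $z'u_j$.
By symmetry we may take $i=3$ and $j=2$, and then we replace the subpath $x_1zx_2$ by
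\[
x_1\,w_1\,u_2\,w_3\,u_1\,z'\,u_3\,w_2\,x_2 .
\]
To avoid the edge at $r$ with a prescribed index $\ell$, choose $j\notin\{i,\ell\}$ and apply the claim twice.
\end{proof}

\paragraph{Nesting the gadgets.}

Put $H_1:=B$.
Let $H_{i+1}$ arise from $H_i$ by substituting a copy of $B-r$ for every vertex other than the original vertex $r$.
Then $H_k$ is admissible and has $q^k+1$ vertices.

For $1\leq i\leq k$, each vertex of $H_i-r$ gives rise to a set of vertices of $H_k$, which we call a \emph{block of level $k-i$}.
We regard $V(H_k)\setminus\{r\}$ as the block of level $k$.
Blocks of level zero are single vertices, and exactly three edges leave each block.
A block $R$ of positive level is partitioned into $q$ blocks $R_x$ of the next lower level, one for each vertex $x$ of $B-r$.
These are the \emph{children} of $R$, and contracting them turns $H_k[R]$ into $B-r$.

\begin{lemma}
\label{lem:nest}
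\begin{enumerate}
\item If $F$ is Hamiltonian, then so is $H_k$.
\item Suppose that $F$ is not Hamiltonian, and let $R$ be a block of positive level.
Then every closed walk in $H_k$ that traverses each edge of $H_k[R]$ at most once avoids some child of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gadget}, the graph $H_1$ is Hamiltonian, and $B-r$ has a Hamiltonian path between any two neighbors of $r$.
A Hamiltonian cycle of $H_i$ thus extends to one of $H_{i+1}$.
This proves (i).

For (ii), suppose that such a walk $W$ visits every child of $R$.
Let $U$ be the union of the children $R_x$ with $x\in V(F-z)$.
Consider $U$, or any one of these children.
Exactly three edges leave this set, and all three belong to $H_k[R]$.
The walk $W$ visits both the set and its complement, so it crosses between them a positive even number of times.
As it uses each of the three edges at most once, it crosses exactly twice.

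Hence $W$ passes through $U$ exactly once, and during this passage it runs through each $R_x\subseteq U$ exactly once.
The order in which it does so is a Hamiltonian path of $F-z$.
The passage begins and ends with two different edges leaving $U$, so the ends of this path are two different neighbors of $z$.
Thus $F$ is Hamiltonian, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:gap}
In the flag instance $(G(H_k),X,Y)$, the flip distance is two if $F$ is Hamiltonian, and greater than $k$ otherwise.
\end{lemma}

\begin{proof}
The first case follows from Lemmas~\ref{lem:ham} and~\ref{lem:nest}(i).

Assume that $F$ is not Hamiltonian, and consider a sequence of $t\leq k$ flips along cycles $C_1,\ldots,C_t$, starting at $X$.
We show by induction on $i=0,\ldots,t$ that some block of level $k-i$ is avoided by the projections of $C_1,\ldots,C_i$.
This is trivial for $i=0$.

Let $R$ be such a block for $i-1$, so its level is positive.
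None of the first $i-1$ flips meets a hexagon $Z_v$ with $v\in R$.
The matching to which $C_i$ is applied therefore agrees with $X$ on all these hexagons.
If $C_i$ is a square, then its projection has only two vertices and avoids a child of $R$.
Otherwise, by Lemma~\ref{lem:square}, the projection traverses each edge of $H_k[R]$ at most once, and it avoids a child of $R$ by Lemma~\ref{lem:nest}(ii).
This completes the induction.

For $i=t$ we find a hexagon that none of the flips meets.
On this hexagon the final matching agrees with $X$, so the final matching is not $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
The instance in Lemma~\ref{lem:gap} has $N=6(q^k+1)$ vertices and can be built in time polynomial in $N$.
For fixed $k$, this is polynomial in $n$.
Now apply Theorem~\ref{thm:ans} and Lemma~\ref{lem:cuts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
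Write $f(N)$ for the gap handled by the assumed algorithm, and let its running time be $2^{O((\log N)^c)}$ with $c\geq1$.
We run it on the instance of Lemma~\ref{lem:gap}, with a depth $k$ that depends on $n$.
Then $\log N=\Theta(k\log n)$.
Whenever $f(N)\leq k$, the answer tells us whether $F$ is Hamiltonian.

For (i), take $k=\lceil(\log n)^{1/\varepsilon}\rceil$.
Then $\log N=O(k^{1+\varepsilon})$, so $f(N)=O(k^{1-\varepsilon^2})$, which is at most $k$ for large $n$.
The total running time is quasi-polynomial in $n$.

For (ii), fix $\delta>0$ and take $k=\lceil n^\delta\rceil$.
Then $\log\log N\geq\delta\log n$, so $f(N)=o(k)$.
The total running time is at most $2^{n^{2c\delta}}$ for large $n$.
Since $\delta$ is arbitrary, the $\NP$-complete problem of Theorem~\ref{thm:ans} belongs to $\SUBEXP$.
\end{proof}

\section{Short flip sequences in flag graphs}
\label{sec:alg}

This section contains the proof of Theorem~\ref{thm:alg}.
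Let $H$ be a 2-connected cubic plane graph with $p=N/6$ vertices.
We move from $X$ to $Y$ through matchings $M_S$ with growing $S$.
By Lemma~\ref{lem:two}, vertices that are already in $S$ may be passed several times.
This lets one flip work in many parts of $H$ at once.

\begin{lemma}
\label{lem:faces}
Let $S\subseteq V(H)$ induce a connected subgraph.
Let $K$ be a 2-connected subgraph of $H$ such that every face of $K$ has a vertex of $S$ on its boundary.
Then a sequence of at most 12 flips from $M_S$ to $M_{S\cup V(K)}$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Color the faces of $K$ greedily with six colors so that faces sharing an edge have different colors.
Since $K$ is subcubic, faces of the same color have disjoint boundaries.
We treat the color classes in turn, and use two flips per class to add the boundary vertices of its faces to $S$.
Each boundary meets $S$, so $H[S]$ stays connected.

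Let $\varphi_1,\ldots,\varphi_m$ be the faces in one class.
Take the union of $H[S]$ and their boundary cycles.
For each $i$, identify all vertices of this graph that lie in the closure of $\varphi_i$.
The resulting multigraph is connected, and we choose a spanning tree of it.
The tree edges are edges of $H[S]$, and their interiors avoid the closures of all $\varphi_i$.

Let $K'$ consist of the tree edges and the $m$ boundary cycles.
This is a connected plane graph with no other cycles.
Its faces are therefore $\varphi_1,\ldots,\varphi_m$ and one further face, whose boundary walk $W$ contains all edges of $K'$.
A vertex of $K'$ outside $S$ lies on one of the cycles and on no tree edge, so $W$ passes through it exactly once.
Lemma~\ref{lem:two} now provides the two flips.
\end{proof}

The next lemma is a variant of the known fact that graphs have balanced path and cycle separators (see e.g.~\cite{K88}).
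For a subgraph $A$, we write $|A|$ for its number of vertices.

\begin{lemma}
\label{lem:ear}
Let $K$ be a 2-connected subgraph of $H$, and let $A$ be a component of $H-V(K)$.
In polynomial time one can find an ear $P$ of $K$, with inner vertices in $A$, such that every component of $A-V(P)$ has at most $|A|/2$ vertices.
\end{lemma}

\begin{proof}
As $H$ is 2-connected, $A$ has two distinct neighbors in $K$.
So there is an ear $P$ with inner vertices in $A$.
Suppose that a component $A'$ of $A-V(P)$ has more than $|A|/2$ vertices.
Since $A$ is connected, $A'$ has a neighbor among the inner vertices of $P$.
We distinguish two cases.

If $A'$ has at least two neighbors on $P$, choose two such neighbors with no other one between them.
We replace the subpath of $P$ between them by a path through $A'$.
Otherwise $A'$ has a single neighbor $x$ on $P$, and by 2-connectivity it has a neighbor $y\in V(K)\setminus V(P)$.
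We then replace the subpath from $x$ to one end of $P$ by a path from $x$ through $A'$ to $y$.

In both cases the new ear $P'$ meets $A'$, and no vertex of $V(P)\setminus V(P')$ has a neighbor in $A'$.
Each component of $A-V(P')$ is thus either properly contained in $A'$ or disjoint from $A'$, and in both cases it is smaller than $A'$.
After at most $|A|$ such steps we reach the desired ear.
\end{proof}

For part (ii) of the theorem we also need to find cycles through a few prescribed vertices.
We state the result in a weaker form than the one proved.

\begin{theorem}[Gahlawat, Rathod and Zehavi~\cite{GRZ25}]
\label{thm:tcycle}
Given a planar graph with $p$ vertices and a set of $t$ of its vertices, one can decide deterministically in time $2^{O(t\log t)}p^{O(1)}$ whether some cycle contains all of them.
\end{theorem}

If such a cycle exists, we can construct one within the same time bound, by deleting edges as long as the answer remains positive.

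\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Both algorithms maintain a 2-connected subgraph $K$ of $H$ such that the current matching is $M_S$ with $S=V(K)$.
Initially $K$ is an arbitrary cycle, which costs two flips by Lemma~\ref{lem:two}.
We then enlarge $K$ in phases until $S=V(H)$.

For (i), a phase adds the ear from Lemma~\ref{lem:ear} in every component of $H-S$.
Call the resulting graph $K_1$.
Since $K_1-S$ is a disjoint union of paths, every face of $K_1$ has a vertex of $S$ on its boundary.
By Lemma~\ref{lem:faces}, we can pass to $K_1$ with 12 flips.
Each phase at least halves the size of the largest component of $H-S$.
The total number of flips is thus at most $2+12\lceil\log_2p\rceil\leq12\log_2N$.

For (ii), note that $H$ is Hamiltonian by Lemma~\ref{lem:ham}.
We describe a phase of 24 flips that divides the size of the largest component by at least $s$.

Inside each component $A$ of $H-S$, we apply Lemma~\ref{lem:ear} repeatedly, each time to a remaining component with more than $|A|/s$ vertices, until there is none.
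Among the components treated in this way, those whose size lies in $(|A|/2^{i+1},|A|/2^i]$ are pairwise disjoint, because each application halves the size.
Hence there are fewer than $2^{i+1}$ of them.
Only values of $i\geq0$ with $2^i<s$ occur, so fewer than $4s$ ears are added inside $A$.
Let $K_1$ be the 2-connected graph obtained from $K$ by adding these ears for all $A$.

If the boundary of a face of $K_1$ avoids $S$, then it lies in a single component $A$, and the face was created by an ear added inside $A$.
Each ear creates two faces, so fewer than $8s$ such faces belong to $A$.
Choose one boundary vertex from each of them, and one vertex of $S$.
Since $H$ is Hamiltonian, some cycle $C_A$ contains all these vertices.
We find one in time $2^{O(s\log s)}N^{O(1)}$ by Theorem~\ref{thm:tcycle}.

Consider a maximal subpath of $C_A$ inside $A$.
The vertices just before and just after it on $C_A$ lie in $S$.
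They are distinct, because each vertex of $S$ has at most one edge outside $K$.
So the subpath consists of the inner vertices of an ear of $K$.
Let $K_2$ be obtained from $K$ by adding all these ears, for all $A$.

The graph $K_2-S$ is a disjoint union of paths, so Lemma~\ref{lem:faces} takes us from $M_S$ to $M_{V(K_2)}$ in 12 flips.
By the choice of the cycles $C_A$, every face of $K_1$ has a vertex of $K_2$ on its boundary.
A second application of Lemma~\ref{lem:faces} therefore takes us to $M_{V(K_1)\cup V(K_2)}$ in 12 more flips.
The phase ends by replacing $K$ with the 2-connected graph $K_1\cup K_2$.

After at most $\lceil\log_sp\rceil$ phases no component is left, which gives the claimed bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
We run the algorithm of Theorem~\ref{thm:alg}(ii) for the stated amount of time, and check whether it returns a flip sequence of the stated length.
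For $s=\lceil\sqrt{\log N}\,\rceil$, the time is polynomial and the length is $O(\log N/\log\log N)$.

Now fix $\delta>0$ and take $s=\lceil N^{\delta/2}\rceil$.
The time is $2^{O(N^\delta)}$ and the length is at most $2+24\lceil2/\delta\rceil$.
If $k$ tends to infinity, this solves Problem~\ref{pb:gap} for all large $N$.
As $\delta$ is arbitrary, the problem lies in $\SUBEXP$.
\end{proof}

The bound in Theorem~\ref{thm:alg}(i) has the right order of magnitude.
Indeed, for a fixed non-Hamiltonian $F$, Lemma~\ref{lem:gap} gives flag instances with flip distance $\Omega(\log N)$.

\section{Flip distance between Eulerian orientations}
\label{sec:euler}

It remains to prove Theorem~\ref{thm:euler}.
Let $H$ be admissible.
Its line graph $L(H)$ is 4-regular and planar, and the edges of $L(H)$ are partitioned into triangles $T_v$, one for each $v\in V(H)$.
We direct $T_v$ clockwise for $v$ in one color class of $H$, and counterclockwise for $v$ in the other.
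This defines an Eulerian orientation $X(H)$.

The following lemma is a directed version of a theorem of Kotzig~\cite{K57}.
Part (ii) is due to him, and we include the short proof.

\begin{lemma}
\label{lem:kotzig}
\begin{enumerate}
\item If $H$ is Hamiltonian, then $X(H)$ can be partitioned into two directed cycles.
\item If the edges of $L(H)$ can be partitioned into two cycles, then $H$ is Hamiltonian.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), traverse a Hamiltonian cycle $K$ of $H$.
Suppose that it enters $v$ along $e$ and leaves along $e'$, and let $f$ be the third edge at $v$.
The triangle $T_v$ splits into a directed path from $e$ to $e'$ and a directed path from $e'$ to $e$.
The paths of the first kind form a closed directed walk $C_1$, and those of the second kind form a closed directed walk $C_2$.
Both walks pass through each edge of $K$, viewed as a vertex of $L(H)$, exactly once.

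Inside $T_v$, exactly one of the two walks passes through $f$.
It is $C_1$ precisely if $T_v$ is clockwise and $f$ lies to the left of $K$, or $T_v$ is counterclockwise and $f$ lies to the right.
The edge $f$ lies on the same side of $K$ at both of its ends, and the triangles at these ends have opposite directions.
So each walk passes through $f$ exactly once, and both walks are cycles.

For (ii), color the edges of $L(H)$ according to the two cycles.
Since $L(H)$ is 4-regular, both cycles are Hamiltonian, and no triangle $T_v$ is monochromatic.
Thus there is a unique edge $\mu(v)$ of $H$ at $v$ such that the two edges of $T_v$ at $\mu(v)$ have the same color.
If $\mu(v)=uv$, then the two edges of $T_u$ at $uv$ both have the other color, so $\mu(u)=uv$.
Hence the edges $\mu(v)$ form a perfect matching of $H$, and its complement is a 2-factor.

The first cycle has an edge in every triangle, and it moves from $T_u$ to $T_v$ only if $uv$ belongs to this 2-factor.
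So the 2-factor is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Let $F$, $B$, $r$ and $H_k$ be as in Section~\ref{sec:hard}.

For (i), consider $X(H_k)$ and its reverse.
If $F$ is Hamiltonian, their flip distance is two by Lemmas~\ref{lem:nest}(i) and~\ref{lem:kotzig}(i).
Assume that $F$ is not Hamiltonian.
For any cycle of $L(H_k)$, the triangles whose edges it uses, listed in order, form a closed walk in $H_k$.
This walk repeats no edge, since the cycle repeats no vertex.
Given at most $k$ cycles, we apply Lemma~\ref{lem:nest}(ii) to one after the other, descending one level each time.
This yields a triangle in which none of them has an edge.
Every edge must be reversed, so the flip distance exceeds $k$.
As $L(H_k)$ has $3(q^k+1)/2$ vertices, the proofs of Theorems~\ref{thm:const} and~\ref{thm:log} apply unchanged.

For (ii), let $e=ry$ be an edge of $B$ and let $m\geq2$.
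Take $m$ copies of $B-e$, and join the vertex $y$ of each copy to the vertex $r$ of the next one, in cyclic order.
The resulting graph $H$ is admissible.
If $F$ is Hamiltonian, then $B$ has a Hamiltonian cycle through $e$ by Lemma~\ref{lem:gadget}.
In that case $H$ is Hamiltonian, and $X(H)$ can be partitioned into two directed cycles.

Assume that $F$ is not Hamiltonian.
Then neither is $B$, by Lemma~\ref{lem:nest}(ii) with $k=1$.
Consider any partition of $X(H)$ into directed cycles, and let $E_i$ be the union of the triangles that belong to the $i$th copy.
The graph $E_i$ is $L(B)$ with the vertex $e$ split into two vertices $g,g'$ of degree two.
These are the only vertices that $E_i$ shares with the other triangles.

Suppose that no cycle of the partition is contained in $E_i$.
Then every cycle with an edge in $E_i$ runs through $E_i$ along a single path between $g$ and $g'$.
Since $g$ has degree two in $E_i$, there are exactly two such paths.
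Identifying $g$ and $g'$ gives a partition of the edges of $L(B)$ into two cycles, contrary to Lemma~\ref{lem:kotzig}(ii).
So each $E_i$ contains a cycle of the partition, and there are at least $m$ cycles.

Finally, $L(H)$ has $N=3m(n+12)/2$ vertices.
For $m=n^{\lceil1/\varepsilon\rceil}$, the construction takes polynomial time, and $m>N^{1-\varepsilon}$ for large $n$.
\end{proof}

\section{Open problems}
\label{sec:open}

Without planarity, Problem~\ref{pb:gap} is $\NP$-hard for $k=N^{1-\varepsilon}$~\cite{LM26}.
With planarity, we reached this bound only when no edge may be reversed twice.
For unrestricted flips, Theorem~\ref{thm:alg} shows that flag instances cannot give a larger gap than the one we proved.
Its proof relies on hexagons that can be crossed several times once they are flipped, and general planar instances need not contain them.

\begin{question}
Given two perfect matchings of an arbitrary bipartite planar graph at flip distance two, can a flip sequence of polylogarithmic length be found in polynomial or quasi-polynomial time?
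\end{question}

Instances with large flip distance might behave differently, and our results say nothing specific about them.

\begin{question}
Is there a constant $\delta>0$ such that the flip distance between $\alpha$-orientations of planar graphs is $\NP$-hard to approximate within a factor $N^\delta$?
\end{question}

\end{document}
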